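\documentclass[pra,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\wc}{\text{wc}}
\newcommand{\woc}{\text{woc}}

\begin{document}

\title{A sharp bound on the role of initial system-environment correlations with an arbitrary spin environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calculations of open-system dynamics usually replace the correlated thermal state of a system and its environment by a product state. For spin environments, the resulting error has been examined in solvable models and in perturbation theory. In this work we bound it for every spin environment, at all times, with a constant that does not depend on the number of spins. The only dynamical input is the two-point function of the isolated environment. Suppose that its spectral weight within a distance $\eta$ of the system resonances is at most $\lambda^2\eta^\alpha$, where $\lambda$ is the coupling strength. At any fixed positive temperature, the error is then at most of order $\lambda^{2/(2-\alpha)}$ for $0\le\alpha<1$, $\lambda^2\ln^{3/2}(1/\lambda)$ for $\alpha=1$, and $\lambda^2$ for $\alpha>1$. We construct environments that attain each rate, including the power $3/2$ of the logarithm. The Ising environment studied previously turns out to have the largest possible order. We also apply the bound to the entanglement of two qubits in a common environment.
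\end{abstract}

\maketitle

\section{Introduction}

A quantum system that has equilibrated with its surroundings is correlated with them, and a control pulse applied to the system does not remove these correlations. Most treatments of the subsequent dynamics nevertheless begin from a product state \cite{BP}. The usual justification is that the coupling is weak and that the environment forgets quickly. For an environment of spins, this argument is hard to make quantitative. Wick's theorem is unavailable, correlation functions may decay slowly, and the times of interest grow without bound as the coupling is reduced.

The effect of the initial correlations has therefore been studied mainly with solvable models \cite{Morozov} and second-order master equations \cite{CG,MZC}. For the Ising spin environment of Ref.~\cite{CPZ}, Majeed and Chaudhry treated preparation by a projective measurement \cite{Majeed}, and this solution was later applied to parameter estimation \cite{MAK}. Mirza, Jamil and Chaudhry treated preparation by a unitary pulse \cite{MJC}. They concluded from examples that the effect is small at weak coupling and high temperature, and large in the opposite regime. Their solution requires the coupling operator to commute with the environment Hamiltonian. On the rigorous side, Tasaki \emph{et al.} showed that initial correlations drop out in the van Hove limit if the reservoir is mixing \cite{Tasaki}. Merkli proved that a large class of correlated initial states follows the Davies master equation at all times up to $O(\lambda^{1/4})$, where $\lambda$ is the coupling strength \cite{MerkliCorr}. His reservoir is a free Bose field with a smooth form factor and nonvanishing golden-rule rates. Sharper error bounds for master equations concern product initial states or Gaussian reservoirs \cite{MerkliRes,IM,AN}. For a general environment, the only time-uniform estimate that we know is the one of order $\lambda$ given by Pinsker's inequality.

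Our aim is to find how large the effect can be for an arbitrary spin environment. We keep the preparation scheme of Ref.~\cite{MJC}, but allow any environment Hamiltonian and any number of system levels. We prove a non-perturbative bound, Eq.~\eqref{main}, which holds at all times and is computed from the two-point function of the uncoupled environment. No multi-time correlation functions enter. For example, a bounded spectral density alone limits the effect to order $\lambda^2\ln^{3/2}(1/\lambda)$, and we show that this rate cannot be improved. The model of Ref.~\cite{MJC} lies at the other extreme, with an effect of order $\lambda$. To obtain that effect we also correct its correlated solution. Compared with Ref.~\cite{MerkliCorr}, we treat only initial states prepared from equilibrium and we derive no master equation. In return, the environment need not be Gaussian or mixing, and the rates are optimal.

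In Sec.~\ref{model} we describe the model, prove the bound, and construct environments that attain it. Section~\ref{two} deals with the entanglement of two qubits, and Sec.~\ref{concl} contains our conclusions.

\section{General spin-spin model}
\label{model}

We consider a system with $d$ levels coupled to finitely many spins, and set $\hbar=k_B=1$. The Hamiltonian is
\begin{equation}
H_{\text{tot}}=\begin{cases}K_0+V,& t\le0,\\ K+V,& t>0,\end{cases}
\qquad K_0=H_{S0}+H_E,\quad K=H_S+H_E,\quad V=S\otimes B .
\end{equation}
All these operators are Hermitian and otherwise arbitrary, with the normalization $\|S\|\le1$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert-Schmidt norms. Let $\rho_{S0}$ and $\rho_E$ be the Gibbs states of $H_{S0}$ and $H_E$ at inverse temperature $\beta$, and let $\langle\cdot\rangle$ denote the average in $\rho_E$. We include the mean field in $H_{S0}$ and $H_S$, so that $\langle B\rangle=0$. This leaves $H_{\text{tot}}$ unchanged, and it prevents a mere shift of the system levels from being counted as an effect of correlations.

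The equilibrium states without and with correlations are
\begin{equation}
\rho^{\woc}=\rho_{S0}\otimes\rho_E,\qquad \rho^{\wc}=e^{-\beta(K_0+V)}/\Tr e^{-\beta(K_0+V)} .
\end{equation}
At $t=0$ a quantum channel $\mathcal R$ acts on the system, for instance a pulse $\mathcal R(\rho)=R\rho R^\dagger$. Both states then evolve under $K+V$. We compare the two reduced states through
\begin{equation}
D(t)=\tfrac12\big\|\rho_S^{\wc}(t)-\rho_S^{\woc}(t)\big\|_1 .
\end{equation}

Two properties of the isolated environment will matter. The first is the coupling strength, by which we mean any $\lambda>0$ with
\begin{equation}
\langle\cosh(B/\lambda)\rangle\le2 .\label{lambda}
\end{equation}
This implies $\langle B^2\rangle\le2\lambda^2$. One may always take $\lambda=\|B\|$. For the coupling $B=\frac12\sum_ig_i(\sigma_z^{(i)}-\langle\sigma_z^{(i)}\rangle)$ to independent spins, Hoeffding's lemma allows $\lambda=\frac12(\sum_ig_i^2)^{1/2}$.

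The second property is the noise spectrum near resonance. Let $H_S\ket a=E_a\ket a$, let $\Omega=\max_{a,b}(E_a-E_b)$, and let $\mathcal N$ be the set of all numbers $E_a-E_b+E_{b'}-E_{a'}$. For a qubit, $\mathcal N=\{0,\pm\Omega,\pm2\Omega\}$. We define
\begin{equation}
\langle B\,e^{iH_Es}Be^{-iH_Es}\rangle=\sum_\omega\mu_\omega e^{i\omega s},\qquad
m(\eta)=\sum_{\omega:\ \mathrm{dist}(\omega,\mathcal N)\le\eta}\mu_\omega .
\end{equation}
Now choose any $\gamma$ such that
\begin{equation}
\gamma\ge\beta\lambda^2,\qquad \gamma\ge\int_\gamma^\infty\frac{m(\eta)}{\eta^2}\,d\eta=\sum_\omega\frac{\mu_\omega}{\max\{\gamma,\mathrm{dist}(\omega,\mathcal N)\}} .\label{gamma}
\end{equation}
The last sum is a second-order self-energy with positive denominators, so $\gamma$ plays the part of a self-consistent level shift and width. Our main result is
\begin{equation}
\boxed{\ \sup_{t\ge0}D(t)\le C_d\,e^{2\beta\Omega}\,\beta\Lambda,\qquad
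\Lambda=\gamma+\sqrt\gamma\int_\gamma^\infty\frac{\sqrt{m(\eta)}}{\eta^{3/2}}\,d\eta ,\ }\label{main}
\end{equation}
where $C_d$ depends only on $d$. In particular, it does not depend on the environment, on $H_{S0}$, or on the preparation.

The reason for this bound is as follows. However long a system observable evolves, its environment part oscillates mainly at frequencies close to $\mathcal N$. It therefore detects mainly the part of the initial correlations that lies at those frequencies. The next four subsections turn this into a proof.

We write $\lesssim$ for an inequality up to a factor depending only on $d$. Since $D\le1$, we may assume $\beta\gamma\le1/4$. The parameter $x=\beta\lambda$ then satisfies $x^2\le\beta\gamma\le1/4$. We use the frequency scales $\eta_j=2^jγ$, and let $J$ be the least integer with $\eta_J\ge1/\beta$. Thus $\eta_J<2/\beta$ and $J\lesssim\ln(1/x)$. Put $a_j=\sqrt{m(\eta_{j+1})}$ for $0\le j<J$, and $a_J=\sqrt2\lambda$. Then
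\begin{equation}
m(\gamma)\le\gamma^2,\qquad \sum_{j=0}^J\frac{a_j^2}{\eta_j}\le6\gamma,\qquad
\sum_{j=0}^Ja_j\sqrt{\frac{\gamma}{\eta_j}}\le3\Lambda,\qquad x\sum_{j=0}^Ja_j\le5\gamma .\label{sums}
\end{equation}
The first three follow from Eq.~\eqref{gamma} and the monotonicity of $m$, on comparing each term with $j<J$ to the integral over $[\eta_{j+1},\eta_{j+2}]$. The fourth follows from the second by the Cauchy-Schwarz inequality, because $\sum_{j\le J}\eta_j<4/\beta$.

\subsection{The initial state without correlations}

Let $\varrho=e^{-\beta K}/Z$ be the product Gibbs state of $K$, and let $\Theta=\varrho^{1/2}$. We use the inner product $(X,Y)=\Tr[\varrho X^\dagger Y]$ and its norm $\|X\|_\varrho=\|X\Theta\|_2$. This norm obeys $\|YX\|_\varrho\le\|Y\|\|X\|_\varrho$ and $\|Xe^{iKs}\|_\varrho=\|X\|_\varrho$. For an environment operator it equals $\|X\rho_E^{1/2}\|_2$.

The free evolution $\tau_s(X)=e^{iKs}Xe^{-iKs}$ preserves the inner product. Every operator is therefore an orthogonal sum of frequency components, $X=\sum_\omega X_\omega$ with $\tau_s(X_\omega)=e^{i\omega s}X_\omega$. In particular $\mu_\omega=\|B_\omega\|_\varrho^2$. The weights of $V$ are the convolution of those of $B$ with those of $S$. The latter have total mass at most one and lie in the symmetric set $\mathcal N$. Hence
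\begin{equation}
\sum_{|\omega|\le\eta}\|V_\omega\|_\varrho^2\le m(\eta),\qquad \|V\|_\varrho\le\sqrt2\lambda .\label{Vweight}
\end{equation}
The average of $|e^{iys}-1|^2$ over $0\le s\le2$ is $2-\sin(2y)/y\ge\min\{1,y^2\}$. For every $X$, $\nu$ and $\eta>0$, this gives
\begin{equation}
\sum_\omega\min\Big\{1,\frac{(\omega-\nu)^2}{\eta^2}\Big\}\|X_\omega\|_\varrho^2\le\sup_{0\le s\le2/\eta}\|\tau_s(X)-e^{i\nu s}X\|_\varrho^2 .\label{tail}
\end{equation}
Finally, $\cosh(V/\lambda)\le1\otimes\cosh(B/\lambda)$. Comparing power series, we get $\Tr[\varrho(\cosh yV-1)]\le y^2\lambda^2$ for $0\le y\le1/\lambda$. Since $\Tr[\varrho V]=0$ and $e^{-v}\le1-v+2(\cosh v-1)$, it follows that
\begin{equation}
\Tr[\varrho e^{-yV}]\le1+2y^2\lambda^2\quad(0\le y\le1/\lambda),\qquad \Tr[\varrho e^{|V|/\lambda}]\le4 .\label{mgf}
\end{equation}

\subsection{The initial state with correlations}

We next compare the coupled and uncoupled Gibbs states through their square roots, as in Araki's perturbation theory \cite{BR}. We use three standard facts about Hermitian matrices \cite{Carlen}. The function $A\mapsto\Tr e^A$ is convex. The Golden-Thompson inequality states that $\Tr e^{A+X}\le\Tr[e^Ae^X]$. Together with the Gibbs variational principle, it gives
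\begin{equation}
\Tr[\varrho'X]\le\mathcal S(\varrho'\|\varrho)+\ln\Tr[\varrho e^X]\label{entropy}
\end{equation}
for every state $\varrho'$, where $\mathcal S$ is the relative entropy.

We call $V'$ a \emph{smoothed coupling} if it is an average of the operators $\tau_s(V)$ with respect to a probability measure on $s$. The coupling $V$ itself is an example. For such a $V'$, set
\begin{equation}
H'=K+V',\qquad z=\Tr e^{-\beta H'}/Z,\qquad \xi=Z^{-1/2}e^{-\beta H'/2}-\Theta .
\end{equation}
Convexity and $\Tr[\varrho V']=0$ give $z\ge1$. Convexity and the Golden-Thompson inequality give $z\le\Tr e^{-\beta(K+V)}/Z\le\Tr[\varrho e^{-\beta V}]$. Likewise, $\Tr[e^{-\beta H'/2}e^{-\beta K/2}]\ge\Tr e^{-\beta(K+V'/2)}\ge Z$. Consequently
\begin{equation}
\|\xi\|_2^2\le z-1\le2x^2 .\label{xi}
\end{equation}
The same argument applies with $K_0$ in place of $K$. Taking $V'=V$ there, we have $\mathcal S(\rho^{\woc}\|\rho^{\wc})=\ln z$. Pinsker's inequality then yields $D(t)\le\beta\lambda$, the first-order estimate mentioned in the Introduction.

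Let $U'=e^{-iH't}$ for any real $t$, and let $\zeta=[U',\Theta]$. Since $U'$ commutes with $\Theta+\xi$, we have
\begin{equation}
\|\zeta\|_2\le3x,\qquad \|XU'\|_\varrho\le\|X\|_\varrho+3x\|X\| .\label{zeta}
\end{equation}
The norm $\|V\|$ may grow with the number of spins, so we also need a weighted form of this estimate. Put $\varrho'=U'\varrho U'^\dagger$. Conservation of entropy and of $H'$ gives
\[
\mathcal S(\varrho'\|\varrho)=\beta\Tr[(\varrho'-\varrho)K]=-\beta\Tr[\varrho'V'] .
\]
Apply Eq.~\eqref{entropy} to $X=-2\beta\tau_s(V)$, use Eq.~\eqref{mgf}, and average over $s$. The result is $2\mathcal S\le\mathcal S+8x^2$, so $\mathcal S\le8x^2$.

Now let $h=2\lambda\ln(1/x)$, and let $Y$ be the positive part of $|\tau_s(V)|-h$. Then $e^{Y/\lambda}\le1+x^2e^{|\tau_s(V)|/\lambda}$. Equations~\eqref{mgf} and \eqref{entropy} give $\Tr[\varrho'Y]\le12\lambda x^2$ and $\Tr[\varrho Y]\le4\lambda x^2$. Since $|\tau_s(V)|\le h+Y$, we obtain for all $s$ and $t$
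\begin{equation}
\big\||\tau_s(V)|^{1/2}\zeta\big\|_2^2\le h\|\zeta\|_2^2+2\Tr[\varrho'Y]+2\Tr[\varrho Y]\lesssim\lambda x^2\ln(1/x).\label{weighted}
\end{equation}

\subsection{Dynamics without initial correlations}

We now estimate how fast the coupled evolution departs from the free one in the product state $\varrho$. Define
\begin{equation}
W_s=e^{iKs}e^{-iH's},\qquad \ell(s;V')=\|W_s-1\|_\varrho=\|W_s^\dagger-1\|_\varrho .
\end{equation}
Differentiating $W_s^\dagger$ shows that $\ell(s;V')\le|s|\|V'\|_\varrho$. Moreover, $\tau_s(U')=W_sU'W_s^\dagger$, so that $\tau_s(U')-U'=W_sU'(W_s^\dagger-1)+(W_s-1)U'$. By Eq.~\eqref{zeta},
\begin{equation}
\|\tau_s(U')-U'\|_\varrho\le2\ell(s;V')+6x .\label{slow}
\end{equation}
The time $t$ in $U'$ does not appear on the right. This is what makes our final bound uniform in time.

The quantity $\ell$ measures the decay of a Loschmidt amplitude, whose relation to the two-point function is familiar from linear response \cite{Gorin}. We need the auxiliary estimate
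\begin{equation}
\ell(t;V)^2\lesssim\gamma|t|\quad\text{for all }t .\label{echo}
\end{equation}
To prove it, we switch on the coupling one frequency scale at a time, in the spirit of flow-equation methods \cite{flow}. Let
\[
V^{(j)}=\sum_\omega\max\{0,1-|\omega|/\eta_j\}\,V_\omega\quad(0\le j\le J),\qquad V^{(J+1)}=V,\qquad Q_j=V^{(j+1)}-V^{(j)} .
\]
The triangular filter is the Fourier transform of the Fej\'er probability density. Hence $V'=V^{(j)}+uQ_j$ is a smoothed coupling for $0\le u\le1$, and $\|V'\|_\varrho\le a_j$ by Eq.~\eqref{Vweight}. The filter that produces $Q_j$ lies between $0$ and $\min\{1,|\omega|/\eta_j\}$, and for $j<J$ it vanishes when $|\omega|>\eta_{j+1}$. Equations~\eqref{Vweight} and \eqref{tail} therefore give, for any $Y$,
\begin{equation}
\|Q_j\|_\varrho\le a_j,\qquad |(Y,Q_j)|\le a_j\sup_{0\le s\le2/\eta_j}\|\tau_s(Y)-Y\|_\varrho .\label{Q}
\end{equation}

Consider the amplitude $\mathcal A(V')=\Tr[\varrho W_t]$, for which $\ell(t;V')^2=2-2\,\mathrm{Re}\,\mathcal A(V')$. Its derivative along the interpolation is
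\begin{equation}
\partial_u\mathcal A=-i\int_0^t\Tr[\Theta A_1Q_jA_2\Theta]\,dt',\qquad A_1=e^{iKt}e^{-iH'(t-t')},\quad A_2=e^{-iH't'} .
\end{equation}
Insert $\Theta A_1=A_1\Theta+\zeta_1^\dagger$ and $A_2\Theta=\Theta A_2+\zeta_2$, where $\zeta_1=[A_1^\dagger,\Theta]$ and $\zeta_2=[A_2,\Theta]$. Both commutators obey the bounds on $\zeta$ in Eqs.~\eqref{zeta} and \eqref{weighted}. With $Y=A_1^\dagger A_2^\dagger$, the integrand becomes
\begin{equation}
(Y,Q_j)+\Tr\big[[A_2A_1,\Theta]Q_j\Theta\big]+\Tr[A_1\Theta Q_j\zeta_2]+\Tr[\zeta_1^\dagger Q_j\Theta A_2]+\Tr[\zeta_1^\dagger Q_j\zeta_2].
\end{equation}
For the first term, we apply Eq.~\eqref{slow} to the two coupled propagators in $Y$, and use Eq.~\eqref{zeta} once. This gives $\|\tau_s(Y)-Y\|_\varrho\le4|s|a_j+18x$. By Eq.~\eqref{Q}, the first term has modulus at most $8a_j^2/\eta_j+18xa_j$. The three middle terms contribute at most $12xa_j$ in total. In the last term, $Q_j$ is a difference of two averages of $\tau_s(V)$, so Eq.~\eqref{weighted} bounds it by a constant times $\lambda x^2\ln(1/x)$.

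At the start of the interpolation, $|\mathcal A(V^{(0)})-1|\le\ell(t;V^{(0)})\le|t|\sqrt{m(\gamma)}$. Integrating over $u$ and summing over $j$, we find
\begin{equation}
|\mathcal A(V)-1|\lesssim|t|\Big[\sqrt{m(\gamma)}+\sum_{j=0}^J\Big(\frac{a_j^2}{\eta_j}+xa_j\Big)+\lambda x^2\ln^2(1/x)\Big]\lesssim\gamma|t| .
\end{equation}
Here we used Eq.~\eqref{sums} and $\lambda x^2\ln^2(1/x)\lesssim\lambda x\le\gamma$. This proves Eq.~\eqref{echo}.

For the true propagator $U=e^{-i(K+V)t}$, Eq.~\eqref{slow} now reads
\begin{equation}
\|\tau_s(U)-U\|_\varrho\lesssim r(s),\qquad r(s)=\sqrt{\gamma(|s|+\beta)} .\label{Uslow}
\end{equation}
We rewrite this in terms of the environment operators $U_{ab}=\bra aU\ket b$. Let $p_b\ge e^{-\beta\Omega}/d$ be the Gibbs weights of $H_S$, so that $\|X\|_\varrho^2=\sum_{ab}p_b\|X_{ab}\|_\varrho^2$. The $ab$ block of $\tau_s(U)$ is $e^{i(E_a-E_b)s}\tau_s(U_{ab})$, and that of $[U,\Theta]$ is $\sqrt{p_b}\,U_{ab}\rho_E^{1/2}-\sqrt{p_a}\,\rho_E^{1/2}U_{ab}$. Equations~\eqref{Uslow} and \eqref{zeta} thus give
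\begin{equation}
\|\tau_s(U_{ab})-e^{i(E_b-E_a)s}U_{ab}\|_\varrho\lesssim e^{\beta\Omega/2}r(s),\qquad
\|XU_{ab}\|_\varrho\lesssim e^{\beta\Omega/2}\big(\|X\|_\varrho+x\|X\|\big)
\end{equation}
for every environment operator $X$. Since $t$ may be negative, the same estimates hold for the blocks $(U^\dagger)_{ba}=U_{ab}^\dagger$. Evolving the two factors of a product in turn, we arrive at
\begin{equation}
\|\tau_s(G)-e^{i\nu s}G\|_\varrho\lesssim e^{\beta\Omega}r(s),\qquad G=U_{ab}^\dagger U_{a'b'},\quad \nu=E_a-E_b+E_{b'}-E_{a'}\in\mathcal N .\label{G}
\end{equation}
Note that $\|G\|\le1$, and that $G^\dagger$ is an operator of the same form.

\subsection{Dynamics with initial correlations}

The operators $G$ are the ones through which the system senses the initial state. With $\delta\rho=\rho^{\wc}-\rho^{\woc}$,
\begin{equation}
\bra{a'}\rho_S^{\wc}(t)-\rho_S^{\woc}(t)\ket a=\sum_{b,b'}\Tr\big[\big(\mathcal R^*(\ket b\bra{b'})\otimes U_{ab}^\dagger U_{a'b'}\big)\,\delta\rho\big].
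\end{equation}
The adjoint channel $\mathcal R^*$ does not increase the operator norm. It is therefore enough to bound $\Tr[(X\otimes G)\delta\rho]$ for system operators with $\|X\|\le1$.

In this subsection $\xi$ and $z$ refer to $K_0+V$, and $\Theta_0=(\rho^{\woc})^{1/2}=Z_0^{-1/2}e^{-\beta K_0/2}$. From $(\Theta_0+\xi)^2=z\rho^{\wc}$ we have
\begin{equation}
\delta\rho=\Theta_0\xi+\xi\Theta_0+\xi^2-(z-1)\rho^{\wc} .
\end{equation}
By Eq.~\eqref{xi}, the last two terms contribute at most $4x^2\le4\beta\gamma$. The contribution of the second term is the complex conjugate of that of the first, with $X^\dagger\otimes G^\dagger$ in place of $X\otimes G$. It remains to bound
\[
I(G)=\Tr[\xi\,(X\otimes G)\,\Theta_0].
\]

We first smooth $G$ with a Gaussian, the standard way to make an operator analytic in time \cite{BR}:
\begin{equation}
\bar G=\int\frac{e^{-s^2/2\beta^2}}{\sqrt{2\pi}\,\beta}\,e^{-i\nu s}\tau_s(G)\,ds=\sum_\omega e^{-\beta^2(\omega-\nu)^2/2}\,G_\omega .\label{Gbar}
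\end{equation}
Equation~\eqref{G} gives $\|G-\bar G\|_\varrho\lesssim e^{\beta\Omega}\sqrt{\beta\gamma}$, and so
\begin{equation}
|I(G)-I(\bar G)|\le\|\xi\|_2\|G-\bar G\|_\varrho\lesssim e^{\beta\Omega}\beta\gamma .\label{step1}
\end{equation}
For $|\theta|\le1/2$, let $G^{(\theta)}=\rho_E^\theta\bar G\rho_E^{-\theta}$. This multiplies each component by $e^{-\theta\beta\omega}$. On completing the square, we see that $G^{(\theta)}$ is $e^{\theta^2/2-\theta\beta\nu}$ times the average \eqref{Gbar} with $\nu$ replaced by $\nu-\theta/\beta$. Since $|\nu|\le2\Omega$,
\begin{equation}
\|G^{(\theta)}\|\le2e^{\beta\Omega},\qquad \|G^{(\theta)}_\omega\|_\varrho\le2e^{\beta\Omega}\|G_\omega\|_\varrho .\label{Gtheta}
\end{equation}

Duhamel's formula for $\xi$ and the cyclicity of the trace give the exact expression
\begin{equation}
I(\bar G)=-\beta\int_0^{1/2}\Tr[T_\theta VF_\theta]\,d\theta ,
\end{equation}
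in which
\begin{align}
T_\theta&=Z_0^{-1/2}e^{-\theta\beta K_0}e^{-(1/2-\theta)\beta(K_0+V)},\nonumber\\
F_\theta&=X_\theta\otimes G^{(\theta)}\rho_E^{1/2}=X_\theta\otimes\rho_E^{1/2}G^{(\theta-1/2)},\qquad X_\theta=\rho_{S0}^\theta X\rho_{S0}^{1/2-\theta}.\nonumber
\end{align}
H\"older's inequality gives $\|X_\theta\|_2\le1$. The second form of $F_\theta$ then shows that $\|VF_\theta\|_2\lesssim e^{\beta\Omega}\lambda$.

Take the matrix element of $T_\theta-\Theta_0$ between an eigenvector of $K_0$ on the left and an eigenvector of $K_0+V$ on the right, with energy difference $w$. It depends on $\theta$ only through the factor $e^{-(1/2-\theta)\beta w}-1$, whose modulus is largest at $\theta=0$. Hence $\|T_\theta-\Theta_0\|_2\le\|\xi\|_2$, and replacing $T_\theta$ by $\Theta_0$ changes $I(\bar G)$ by at most a constant times $e^{\beta\Omega}x^2$. After this replacement the trace factorizes into $\Tr[\rho_{S0}^{1/2}SX_\theta]\,(B,G^{(\theta)})$, where the first factor has modulus at most one. By Eq.~\eqref{Gtheta},
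\begin{equation}
|I(\bar G)|\lesssim e^{\beta\Omega}\beta\Big[\gamma+\sum_\omega\|B_\omega\|_\varrho\|G_\omega\|_\varrho\Big].\label{step2}
\end{equation}

We split this sum into the core $|\omega-\nu|\le\gamma$, the shells $\eta_j<|\omega-\nu|\le\eta_{j+1}$ for $j<J$, and a final shell $|\omega-\nu|>\eta_J$. The part of $B$ in shell $j$ has norm at most $a_j$. By Eqs.~\eqref{tail} and \eqref{G}, the part of $G$ there has norm $\lesssim e^{\beta\Omega}r(2/\eta_j)\le2e^{\beta\Omega}\sqrt{\gamma/\eta_j}$. The Cauchy-Schwarz inequality in each region and Eq.~\eqref{sums} give
\begin{equation}
\sum_\omega\|B_\omega\|_\varrho\|G_\omega\|_\varrho\lesssim\sqrt{m(\gamma)}+e^{\beta\Omega}\sum_{j=0}^Ja_j\sqrt{\gamma/\eta_j}\lesssim e^{\beta\Omega}\Lambda .
\end{equation}
Together with Eqs.~\eqref{step1} and \eqref{step2}, this completes the proof of Eq.~\eqref{main}.

The proof also applies to a selective measurement, as used in Ref.~\cite{Majeed}, because $\mathcal R^*$ is still a contraction. Normalizing the two states multiplies the bound by at most $2/q$, where $q$ is the probability of the outcome in $\rho_{S0}$.

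\subsection{Dependence on the coupling strength}

We now fix the unit of energy and let $\lambda\to0$. Constants implied by $O(\cdot)$ may depend on $d$, $\beta$, $\Omega$ and the exponent $\alpha\ge0$ below. Suppose that
\begin{equation}
m(\eta)\le\lambda^2\eta^\alpha\qquad\text{for }\eta\ge\lambda^2 .\label{class}
\end{equation}
A constant prefactor can be absorbed by enlarging $\lambda$, which preserves Eq.~\eqref{lambda}. The spectrum need not be resolved below $\lambda^2$, so discrete spectra are allowed. For $\eta\ge1$ we may also use $m(\eta)\le2\lambda^2$.

For $\alpha<1$ and small $\lambda$, Eq.~\eqref{gamma} holds with $\gamma=\lambda^{2/(2-\alpha)}/(1-\alpha)$, and then $\Lambda=O(\gamma)$. For $\alpha=1$ it holds with $\gamma=2\lambda^2[1+\ln(1/\lambda)]$, and the integral in $\Lambda$ is $O(\lambda\ln(1/\lambda))$. For $\alpha>1$ it holds with $\gamma=\lambda^2[\beta+2+1/(\alpha-1)]$, and that integral is $O(\lambda)$. Thus, uniformly over all environments that obey Eqs.~\eqref{lambda} and \eqref{class},
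\begin{equation}
\boxed{\ \sup_{t\ge0}D(t)=\begin{cases}O\big(\lambda^{2/(2-\alpha)}\big),&0\le\alpha<1,\\ O\big(\lambda^2\ln^{3/2}(1/\lambda)\big),&\alpha=1,\\ O\big(\lambda^2\big),&\alpha>1 .\end{cases}\ }\label{rates}
\end{equation}

The hypothesis can also be checked in the time domain. The Fourier transform of $\eta\max\{0,1-\eta|s|\}$ is nonnegative and exceeds $0.9$ on $[-\eta,\eta]$. Therefore
\begin{equation}
m(\eta)\le3|\mathcal N|\,\eta\int_0^{1/\eta}|\langle B\,\tau_s(B)\rangle|\,ds .
\end{equation}
An integrable correlation function gives $\alpha=1$. A tail $s^{-1/2}$, as expected from spin diffusion along a chain, gives $\alpha=1/2$ and an effect $O(\lambda^{4/3})$. The decay is needed only up to the time $\lambda^{-2}$, although the conclusion holds at all times.

\subsection{Environments that attain the bound}

We show that none of the rates in Eq.~\eqref{rates} can be improved, even for a qubit with $S=\sigma_z$ and at any fixed $\beta>0$.

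\subsubsection{The Ising environment: $\alpha=0$}

In the model of Ref.~\cite{MJC}, $H_S=(\varepsilon\sigma_z+\Delta_0\sigma_x)/2$ and $B$ commutes with $H_E$. Let the spin configuration $n$ have probability $w_n$ in $\rho_E$, and let $b_n$ be the corresponding value of $B$. With $U_n=e^{-i(H_S+b_n\sigma_z)t}$, the exact solution at any coupling is
\begin{equation}
\rho_S^{\wc}(t)=\frac{\sum_nw_n\,U_nR\,e^{-\beta(H_{S0}+b_n\sigma_z)}R^\dagger U_n^\dagger}{\sum_nw_n\Tr e^{-\beta(H_{S0}+b_n\sigma_z)}} .\label{ising}
\end{equation}
The initial qubit state in each term depends on $n$. The expression in the January 2023 preprint \cite{MJC} has the same weights, but uses one reduced qubit state in every term. It therefore describes the evolution of the product of the two marginals.

Let $\Sigma=\int_0^1\rho_{S0}^\theta\sigma_z\rho_{S0}^{1-\theta}d\theta$. By the Dyson series and H\"older's inequality, $e^{-\beta(H_{S0}+b\sigma_z)}/\Tr e^{-\beta H_{S0}}$ differs from $\rho_{S0}-\beta b\Sigma$ by at most $2(\cosh\beta b-1)$ in trace norm. Equation~\eqref{ising} then gives
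\begin{equation}
\Big|D(t)-\frac\beta2\Big|\sum_nw_nb_n\,\mathbf M_n(t)\mathbf v\Big|\Big|\le2x^2,\qquad \mathbf v=\Tr[\bm\sigma R\Sigma R^\dagger],
\end{equation}
where $\mathbf M_n$ is the Bloch rotation generated by $U_n$. Write $b_n=\lambda y_n$, and keep the $y_n$ and the system Hamiltonians fixed. At $t=s/\lambda$ the rotation angle is $\Omega t+2sy_n\varepsilon/\Omega+O(\lambda)$, and the axis tends to that of $H_S$. Since $\sum_nw_ny_n=0$, only the component $\mathbf v_\perp$ normal to this axis survives:
\begin{equation}
\lim_{\lambda\to0}\frac{D(s/\lambda)}{\lambda}=\frac\beta2|\mathbf v_\perp|\,\Big|\sum_nw_ny_ne^{2isy_n\varepsilon/\Omega}\Big| .
\end{equation}
We have $\mathbf v\ne0$ because $\Tr[\sigma_z\Sigma]>0$, so $\mathbf v_\perp\neq0$ for a generic pulse. For $\varepsilon\ne0$ and $B\neq0$, the limit is then positive for small $s>0$. The effect in this model is thus of first order at the dephasing time, which is the largest order possible.

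\subsubsection{Spins in transverse fields: $0<\alpha<1$ and $\alpha>1$}

Take $H_{S0}=H_S=0$, $R=e^{i\pi\sigma_y/4}$, $H_E=\frac12\sum_k\omega_k\sigma_x^{(k)}$ and $B=\sum_kb_k\sigma_z^{(k)}$. Without correlations, the qubit stays maximally mixed. With correlations, its populations stay equal and its coherence is, up to a sign,
\[
\tfrac14\Tr\big[(\rho_\uparrow-\rho_\downarrow)\,e^{i(H_E-B)t}e^{-i(H_E+B)t}\big],
\]
where $\rho_{\uparrow,\downarrow}$ are the Gibbs states of $H_E\pm B$. Each trace factorizes over the spins. With $\epsilon_k=(\omega_k^2/4+b_k^2)^{1/2}$, we obtain
\begin{equation}
D(t)=\frac12\Big|\mathrm{Im}\prod_k(\Phi_k+if_k)\Big|,\qquad \Phi_k=1-\frac{2b_k^2}{\epsilon_k^2}\sin^2\epsilon_kt,\qquad f_k=\frac{b_k^2}{\epsilon_k^2}\tanh(\beta\epsilon_k)\sin2\epsilon_kt .
\end{equation}
A single spin with $\omega_1=1$ and $b_1=\lambda$ obeys Eq.~\eqref{class} for every $\alpha$, and its $\sup_tD$ is of order $\lambda^2$. This settles $\alpha>1$.

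For $0<\alpha<1$, choose $\omega_k=2^{-k}$ and $b_k=c_\alpha\lambda\,\omega_k^{\alpha/2}$. A small constant $c_\alpha>0$ ensures $\|B\|\le\lambda$ and Eq.~\eqref{class} for any number of spins. We have $|\Phi_k|\le1$, $\sum_k|f_k|\le\beta\lambda$ and $|f_k+\beta\dot\Phi_k/2|\le\beta^2b_k^2$. With $\Phi=\prod_k\Phi_k$, it follows that
\begin{equation}
D(t)=\tfrac14\beta|\dot\Phi(t)|+O(\lambda^2).
\end{equation}
Take enough spins to include the first $k$ with $b_k\ge\omega_k/2$. This $b_k$ is of order $\lambda^{2/(2-\alpha)}$, and $\Phi_k$ vanishes at some time $t\le\pi/2b_k$. Since $\Phi(0)=1$, we get $\sup_t|\dot\Phi|\ge2b_k/\pi$. The first rate in Eq.~\eqref{rates} is therefore attained.

\subsubsection{A bounded spectral density: $\alpha=1$}

The logarithm needs a more elaborate environment. The idea is that a sequence of pulses with zero total area can rotate the qubit while carrying little resonant spectral weight. Such pulses can convert a second component of the initial correlations into qubit coherence.

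Let $H_{S0}=H_S=\Omega\sigma_x/2$ with $\Omega>0$ and eigenstates $\ket\pm$, so that $\sigma_z=\ket+\bra-+\ket-\bra+$. Let $\mathcal R$ be the identity. For a large integer $L$, put $M=2^{8L}$ and $\omega_0=2^{-12L}$. The environment has three parts that do not interact with each other. The first is a spin one with states $\ket0,\ket1,\ket2$ and energies $0,\Omega,2\Omega$. The second is a spin with $L$ degenerate states, labeled $k=L+1,\dots,2L$. The third is a clock with energies $n\omega_0$, $0\le n<M$, made of $8L$ spins one-half with splittings $\omega_0,2\omega_0,4\omega_0,\dots$. We identify its levels with the functions $e^{in\vartheta}$ on the circle $-\pi\le\vartheta<\pi$, and call $P$ the projection onto their span.

Fix a smooth function $\phi$ supported in $[0,1]$, made of four consecutive disjoint bumps of constant phase with integrals $\pi/4$, $i\pi/4$, $-\pi/4$ and $-i\pi/4$. Fix also a smooth, real, odd function $\psi$ supported in $1\le|y|\le2$, with $\int_{-2}^{-1}\psi=1$. In the sector $k$, define
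\begin{gather}
b_k(\vartheta)=\omega_02^k\phi(2^k\vartheta),\qquad c(\vartheta)=\frac{\omega_0}{\sqrt L}\sum_{j=1}^L2^j\psi(2^j\vartheta),\nonumber\\
B=P\big[b_k(\vartheta)\big(\ket1\bra0+\ket2\bra1\big)+c(\vartheta)\ket2\bra0+\text{H.c.}\big]P .
\end{gather}
Then $\langle B\rangle=0$ and $\|B\|=O(4^L\omega_0)$.

The Fourier coefficients of these functions are
\[
\hat b_k(n)=\frac{\omega_0}{2\pi}\hat\phi(2^{-k}n),\qquad \hat c(n)=\frac{\omega_0}{2\pi\sqrt L}\sum_j\hat\psi(2^{-j}n).
\]
The transforms $\hat\phi$ and $\hat\psi$ are smooth, vanish at zero and decay rapidly. Hence $L^{-1}\sum_k|\hat b_k(n)|^2$ and $|\hat c(n)|^2$ are $O(\omega_0^2/L)$, and both vanish at $n=0$. The spectrum of $B$ thus consists of lines of weight $O(\omega_0^2/L)$ at $\nu+n\omega_0$, with $\nu\in\mathcal N$ and $0<|n|<M$. For large $L$ we have $M\omega_0<\Omega/2$, and so $m(\eta)\le C\omega_0\eta/L$ for all $\eta$, with a constant $C$. Equations~\eqref{lambda} and \eqref{class} therefore hold with
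\begin{equation}
\alpha=1,\qquad \lambda^2=C\omega_0/L ,\label{lamL}
\end{equation}
since this $\lambda$ exceeds $\|B\|$ for large $L$.

We evaluate $\chi=\Tr[A\,U\delta\rho\,U^\dagger]$ for $A=\ket-\bra+$ at $t=2/\omega_0$, noting that $D(t)\ge|\chi|$. We make three replacements, each of which changes $\chi$ by $O(\omega_0)$.

First, the Dyson series gives $\delta\rho=-\beta\int_0^1\varrho^\theta V\varrho^{1-\theta}d\theta$ up to $O(\|B\|^2)$ in trace norm. Replacing the Gibbs state of the clock by $P/M$ in this integral costs $O(M\omega_0\|B\|)$. Both errors are $O(\omega_0)$. What remains is $-\beta PYP/(ML)$, where $Y$ is a matrix-valued function of $\vartheta$ and $k$. It is obtained from the function that defines $V$ by multiplying each matrix element on the qubit and the spin one by a positive constant. Let $\hat q$ count the excitations of the qubit and the spin one. The only part of $Y$ that raises $\hat q$ by exactly one is
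\begin{equation}
p\,c(\vartheta)\ket{-,2}\bra{+,0},\label{raise}
\end{equation}
where $p>0$ depends only on $\beta\Omega$.

Second, we drop the part $V_{\text{nr}}$ of $V$ that changes $\hat q$, using the usual integration by parts \cite{RWA}. Write $H=K+V$ and $H_r=H-V_{\text{nr}}$. Since $\hat q$ has integer eigenvalues, $V_{\text{nr}}=[\Omega\hat q,\Xi]$ with $\|\Xi\|=O(\|B\|)$. Hence $V_{\text{nr}}=H\Xi-\Xi H_r+O(M\omega_0\|B\|)$. The term $H\Xi-\Xi H_r$ is a total derivative in Duhamel's formula, so $\|e^{-iHt}-e^{-iH_rt}\|=O(M\|B\|)$. The change in $\chi$ is $O(M16^L\omega_0^2)=O(\omega_0)$.

Third, we remove the projections. Up to a constant, $H_r=\Omega\hat q+P\tilde HP$ with
\[
\tilde H=-i\omega_0\partial_\vartheta+v_k(\vartheta),\qquad v_k=b_k\big(\ket{-,1}\bra{+,0}+\ket{-,2}\bra{+,1}\big)+\text{H.c.}
\]
The term $\Omega\hat q$ changes only the phase of $\chi$. For any function $f$ we have $\|(1-P)fP\|_2^2\le\sum_n|n||\hat f(n)|^2$, and this is $O(16^L\omega_0^2)$ for $b_k$, $b_k^*$ and $c$. In each sector, Duhamel's formula then gives $\|e^{-i\tilde Ht}P-Pe^{-iP\tilde HPt}\|_2=O(4^L)$. By the Cauchy-Schwarz inequality, replacing $P\tilde HP$ by $\tilde H$, and then $PYP$ by $YP$, changes $\chi$ by $O(16^L\omega_0/\sqrt M)=O(\omega_0)$.

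The remaining problem is explicit. The operator $e^{i\tilde Ht}Ae^{-i\tilde Ht}$ is multiplication by $\mathsf u^\dagger A\mathsf u$, where $\mathsf u$ is the time-ordered exponential of $-iv_k(\vartheta+\omega_0s)$ over $0\le s\le t$. It lowers $\hat q$ by one, so only the term \eqref{raise} contributes. Since $\Tr[PfP]/M=\int f\,d\vartheta/2\pi$,
\begin{equation}
|\chi|=\frac{\beta p}{2\pi L}\Big|\sum_k\int c(\vartheta)\,\bra{+,0}\mathsf u^\dagger\ket{-,1}\bra{+,1}\mathsf u\ket{-,2}\,d\vartheta\Big|+O(\omega_0).\label{chi}
\end{equation}
The function $c$ is supported in $2^{-L}\le|\vartheta|\le1$, and the clock sweeps the arc $[\vartheta,\vartheta+2]$. For positive $\vartheta$ in this support, the arc misses the support of $b_k$, so $\mathsf u=1$ and the integrand vanishes. For negative $\vartheta$, the arc covers all four bumps. On each doublet $\{\ket{+,n},\ket{-,n+1}\}$ with $n=0,1$ and Pauli matrices $\mathsf X,\mathsf Y,\mathsf Z$, we then have
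\[
\mathsf u=e^{i\pi\mathsf Y/4}e^{i\pi\mathsf X/4}e^{-i\pi\mathsf Y/4}e^{-i\pi\mathsf X/4}=\tfrac12(1-i\mathsf X+i\mathsf Y+i\mathsf Z).
\]
The product of matrix elements in Eq.~\eqref{chi} is then independent of $k$ and $\vartheta$, and has modulus $1/2$. Since $\int_{-1}^0c\,d\vartheta=\omega_0\sqrt L$,
\begin{equation}
D(2/\omega_0)\ge\frac{\beta p}{4\pi}\,\omega_0\sqrt L-O(\omega_0).
\end{equation}
By Eq.~\eqref{lamL}, $\omega_0\sqrt L=\lambda^2L^{3/2}/C$, and $L$ is asymptotically proportional to $\ln(1/\lambda)$. The rate $\lambda^2\ln^{3/2}(1/\lambda)$ is therefore attained.

This is a worst-case statement. The environment depends on $\lambda$ and has a many-spin coupling operator, and particular environments with smooth spectra may well have no logarithm.

\section{Extension to two qubits}
\label{two}

Reference~\cite{MJC} also asks how the initial correlations affect the entanglement of two qubits in a common environment. That setting is the case $d=4$ of our model, with $S=(\sigma_z^{(1)}+\sigma_z^{(2)})/2$. The qubit-qubit interaction is part of $H_S$ and $H_{S0}$, and the entangling gate is the preparation $\mathcal R$. Equations~\eqref{main} and \eqref{rates} thus apply, and it remains to express them in terms of entanglement.

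Transposition of one qubit is the map $X\mapsto\frac12(X+\sigma_xX\sigma_x-\sigma_yX\sigma_y+\sigma_zX\sigma_z)$, which at most doubles the trace norm. The negativity $\mathrm{Neg}=(\|\rho^{T_2}\|_1-1)/2$ therefore obeys
\begin{equation}
|\mathrm{Neg}^{\wc}(t)-\mathrm{Neg}^{\woc}(t)|\le2D(t)\le2C_4\,e^{2\beta\Omega}\beta\Lambda .\label{neg}
\end{equation}
The concurrence is $\mathcal C=\max\{0,s_1-s_2-s_3-s_4\}$, where the $s_i$ are the decreasing singular values of $\sqrt\rho\sqrt{\tilde\rho}$ and $\tilde\rho$ is the spin-flipped state \cite{Wootters}. The total change of the singular values of a matrix is at most the change of the matrix in trace norm \cite{Bhatia}. For two states $\rho$ and $\rho'$, that change is at most $2\|\sqrt\rho-\sqrt{\rho'}\|_2$. The Powers-St\o rmer inequality $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$ then gives
\begin{equation}
|\mathcal C^{\wc}(t)-\mathcal C^{\woc}(t)|\le2\sqrt{2D(t)} .
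\end{equation}
Both estimates hold at all times. In particular, whenever the product-state calculation predicts that the entanglement has died, the true negativity is at most the right-hand side of Eq.~\eqref{neg}.

\section{Conclusion}
\label{concl}

We have bounded the effect of the initial system-environment correlations for an arbitrary spin environment, uniformly in time and in the number of spins. Apart from a static measure of the coupling strength, the only property of the environment that enters is its two-point function near the system resonances. At any fixed positive temperature, the worst-case effect is of order $\lambda^{2/(2-\alpha)}$, $\lambda^2\ln^{3/2}(1/\lambda)$ or $\lambda^2$, according to whether the spectral exponent $\alpha$ is below, equal to or above one. The solvable Ising environment has all its weight at zero frequency and gives a first-order effect. At weak coupling it therefore overstates the role of the correlations in any environment whose two-point function decays as a power law or faster. We have not optimized the prefactor $C_de^{2\beta\Omega}$, and the bound is not informative when the width $\gamma$ reaches the temperature. In that regime, exact solutions such as Eq.~\eqref{ising} are still needed.

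\end{document}
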